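\documentclass[11pt,reqno]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\title[A short proof of stability for the kinetic sheath]
{A short proof of linear and non linear stability for the kinetic plasma \textit{sheath}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A plasma facing an absorbing wall develops a stationary boundary layer, the sheath.
Badsi proved that the kinetic sheath of a Vlasov--Poisson system on a bounded interval is exponentially stable in $L^1$, linearly and non linearly, when the injected profile has small variation.
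We give a short proof of both theorems.
Once the initial perturbation has left the domain, the fluctuation is the increment of the equilibrium profile under a shift of the energy, and this shift is at most the size of the fluctuating field.
No Gr\"onwall inequality is needed.
The argument also gives explicit constants and a better rate, and it removes the condition linking the injection speed to the wall potential.
\end{abstract}

\maketitle

\section{Introduction}

Electrons reach an absorbing wall faster than ions do.
They leave behind a thin positively charged layer, the sheath, whose field pushes the ions toward the wall.
We consider the kinetic model of this layer studied by Badsi \cite{Badsi}.
The ion density $f(t,\cdot,\cdot)$ on $Q=(0,1)\times\RR$ and the potential $\phi(t,\cdot)$ on $(0,1)$ solve
\begin{equation}\tag{\textbf{VP}}
\begin{cases}
\partial_t f+v\partial_x f-\partial_x\phi\,\partial_v f=0,\\
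-\lambda^2\partial_{xx}\phi=\int_\RR f\dd v-n_e(\phi),\\
f(t,0,v)=\mu(v)\ \text{ for } v>0,\qquad f(t,1,v)=0\ \text{ for } v<0,\\
\phi(t,0)=0,\qquad \phi(t,1)=\phi_b .
\end{cases}
\end{equation}
The data are the Debye length $\lambda>0$, the wall potential $\phi_b<0$, the injected profile $\mu$, and the electron density $n_e\in\CC^1(\RR)$, with $n_e>0$ and $n_e'>0$.

For Vlasov--Poisson systems with inflow conditions, weak solutions go back to Ben Abdallah \cite{BenAbdallah}, and mild solutions in one dimension were studied by Bostan \cite{Bostan1D}.
Badsi and Grosse \cite{BadsiGrosse} recently obtained wellposedness in $BV$ for a two species model with a floating wall potential.
The stationary sheaths considered here come from the variational construction of Badsi, Campos Pinto and Despr\'es \cite{BCD}.

Concerning stability, Glass, Han-Kwan and Moussa \cite{GHM} showed for the Vlasov--Navier--Stokes system in a pipe that a uniform bound on the exit times of the particles can produce exponential decay.
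Suzuki, Takayama and Zhang \cite{STZ} treated sheaths on a half-line, for small wall potentials, by weighted $H^1$ estimates.
Kim \cite{Kim} treated steady states of the Vlasov--Poisson system with a boundary and gravity.
For \textbf{(VP)}, linear and non linear exponential stability are Theorems 3.1 and 4.1 of \cite{Badsi}, and we know of no other proof of them.
That proof adapts the method of \cite{GHM}.
It computes the exit times throughout the phase portrait and shows that exit geometric conditions persist under perturbation.
It then estimates the Duhamel integral by a delayed Gr\"onwall lemma, and concludes by a continuation argument fed by an a priori exponential growth bound.

We reprove both theorems, and the main change is that the Duhamel integral is computed instead of estimated.
For $v>0$ the equilibrium is a function $F(\En)$ of the microscopic energy.
Apart from the transported initial datum, the fluctuation is then
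\[
F(\En+W)-F(\En)\quad\text{(non linear problem)},\qquad F'(\En)\,W\quad\text{(linear problem)},
\]
where $-W$ is the work of the fluctuating field on the ion.
An ion that does not turn back travels a distance at most $1$, so $|W|$ is at most the supremum of that field.
This one bound serves twice.
It shows that fast ions indeed do not turn back, and after integration in $v$ it shows that the fluctuation shrinks by a fixed factor in each crossing time.
Exit time formulas, Gr\"onwall lemmas and the growth bound are no longer needed, and the continuation reduces to the intermediate value theorem.

From \cite{Badsi} we keep the notion of solution, the $L^1$ framework and the idea of following the stationary energy along perturbed characteristics, but we use none of its lemmas.
That bounded crossing times give the system a finite memory is the idea of \cite{GHM,Badsi}.
Controlling the change of velocity by the size of the field and of the domain, regardless of the elapsed time, is in the spirit of Bostan's estimates \cite{Bostan1D,BostanBounded}.

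Section \ref{sec:sheath} describes the equilibrium.
Section \ref{sec:linear} sets up the common tools and treats the linearized system.
Section \ref{sec:nonlinear} treats the non linear system and can be read directly after Section \ref{sec:tools}.

\section{The stationary \textit{sheath}}\label{sec:sheath}

We write $\RR^+=[0,+\infty)$ and $z=(x,v)$, and $\|\cdot\|_1$ denotes the norm of $L^1(Q)$.

\begin{definition}\label{def:sheath}
Let $\mu\in\CC^1_c(\RR^+;\RR^+)$ satisfy $\int_0^\infty\mu\dd v=n_e(0)$.
A \emph{sheath} is a stationary solution $(f^\infty,\phi^\infty)$ of \textbf{(VP)} such that $\phi^\infty\in\CC^2[0,1]$ is non increasing and concave, and
\[
f^\infty(x,v)=\one_{v>\sqrt{-2\phi^\infty(x)}}\ \mu\big(\sqrt{v^2+2\phi^\infty(x)}\big).
\]
\end{definition}

The equilibria whose stability is studied in \cite{Badsi} are of this form.
They exist for every $\lambda>0$ if $s\mapsto e^{-s}n_e(s)$ is concave on $(-\infty,0]$ and the Bohm condition $\int_0^\infty \mu(v)v^{-2}\dd v<n_e'(0)$ holds; see \cite{BCD} and \cite[Theorem 2.2]{Badsi}.
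We take a sheath as given and use nothing about it beyond Definition \ref{def:sheath}.

Throughout, $r\geq0$ is such that $\supp\mu\subset(r,+\infty)$, and we set
\[
a=\min\supp\mu>r,\qquad m=\|\mu'\|_{L^1(\RR^+)}>0,\qquad \En(x,v)=\frac{v^2}{2}+\phi^\infty(x).
\]
For $c\geq0$ let
\[
D_c^+=\{z\in Q:\ v>0,\ 2\En(z)>c^2\},\qquad D^+=D_0^+ ,
\]
and let $\overline{D_c^+}$ be the closure of $D_c^+$ in $\RR^2$.
Since $\phi^\infty\leq0$, we have $v^2\geq2\En$ on $\overline Q$, and so $v\geq c$ on $\overline{D_c^+}$.

Define $F\in\CC^1_c(\RR)$ by $F(w^2/2)=\mu(w)$ for $w\geq0$ and $F=0$ on $(-\infty,0]$.
Then $\|F'\|_{L^1(\RR)}=m$, and $f^\infty=\one_{v>0}F(\En)$ belongs to $\CC^1(\overline Q)$ and vanishes outside $\overline{D_a^+}$.
At fixed $x$ we have $\mathrm{d}\En=v\dd v$, so
\begin{equation}\label{eq:dvf}
\partial_vf^\infty=\one_{D_r^+}\,vF'(\En)\ \text{ in }Q,\qquad
\|\partial_vf^\infty\|_1=m,\qquad
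\supp\partial_vf^\infty\subset Q\cap\overline{D_a^+}\subset D_r^+ .
\end{equation}

Finally, put $E_0=-\partial_x\phi^\infty(0)\geq0$.
The potential solves the autonomous equation
\[
\lambda^2\partial_{xx}\phi^\infty=n_e(\phi^\infty)-\int_0^\infty F\big(\tfrac{v^2}{2}+\phi^\infty\big)\dd v ,
\]
whose right hand side is a $\CC^1$ function of $\phi^\infty$ vanishing at $0$.
If $E_0$ were zero, uniqueness for the Cauchy problem would give $\phi^\infty\equiv0$, whereas $\phi_b<0$.
By concavity, therefore,
\begin{equation}\label{eq:E0}
-\partial_x\phi^\infty\geq E_0>0\quad\text{on }[0,1].
\end{equation}

\section{Linear stability}\label{sec:linear}

Linearizing \textbf{(VP)} around the sheath gives
\begin{equation}\tag{\textbf{LVP}}
\begin{cases}
\partial_th+v\partial_xh-\partial_x\phi^\infty\,\partial_vh=\partial_xU\,\partial_vf^\infty,\\
-\lambda^2\partial_{xx}U+n_e'(\phi^\infty)\,U=\int_\RR h\dd v,
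\end{cases}
\end{equation}
with $h(0)=h_0$, zero inflow for $h$, and $U(t,0)=U(t,1)=0$. We set
\begin{equation}\label{eq:kappa}
T_r=\frac1r\ \text{ for } r>0,\qquad T_0=\frac{\sqrt{2|\phi_b|}}{E_0},\qquad
\kappa=\frac1{T_r}\log\frac{\lambda^2}{mT_r}.
\end{equation}

\begin{theorem}[Linear stability]\label{thm:linear}
Let $r\geq0$, $\supp\mu\subset(r,+\infty)$ and $h_0\in L^1(Q)$.
Then \textbf{\textup{(LVP)}} has exactly one global mild-strong solution $(h,U)$ \textup{(}Definition \textup{\ref{def:solution})}.
It belongs to $\CC(\RR^+;L^1(Q))\times\CC(\RR^+;W^{2,1}(0,1))$ and has the following properties.
\begin{itemize}
\item[a)] There is a non increasing family of Borel sets $\mathcal O_t\subset Q\setminus D^+$, empty for $t\geq\sqrt{8/E_0}$, such that $\|h(t)\|_{L^1(Q\setminus D^+)}=\|h_0\|_{L^1(\mathcal O_t)}$ for all $t\geq0$.
\item[b)] If $h_0$ vanishes a.e.\ outside $D_r^+$, then so does $h(t)$ for all $t\geq0$.
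\item[c)] If $mT_r<\lambda^2$, then $\kappa>0$ and there is $C\geq0$ such that
\begin{equation}\label{eq:decay}
\lambda^2\|\partial_xU(t)\|_{L^\infty(0,1)}\leq\|h(t)\|_1\leq Ce^{-\kappa t}\qquad\text{for all }t\geq0 .
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item This gives \cite[Theorem 3.1]{Badsi}.
There the decay requires $2mT_r<\lambda^2$ and $\supp h_0\subset D_r^+$, and the rate is asserted to exceed $\kappa_L^\star=\kappa-T_r^{-1}\log2$.
\item Property b) is written $\supp h(t)\subset D_r^+$ in \cite{Badsi}, and that inclusion has to be read as in b).
For supports taken as closed subsets of $Q$ it can fail: if $\supp h_0$ accumulates at the boundary point $(0,r)$, the flow carries this point to $Q\cap\partial D_r^+$.
It does hold for closed supports if $h_0$ vanishes outside $D_{r'}^+$ for some $r'\in(r,a)$, by b) applied with $r'$.
\end{itemize}
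\end{remark}

\subsection{The characteristics}

Let $\phi\in\CC(\RR^+;W^{2,\infty}(0,1))$, and extend $\partial_x\phi(t,\cdot)$ to $\RR$ by its boundary values.
Let $Z(s)=(X,V)(s;t,z)$ be the solution of
\[
\dot X=V,\qquad \dot V=-\partial_x\phi(s,X),\qquad Z(t)=z .
\]
The vector field is Lipschitz in $z$ and divergence free.
By Liouville's theorem, $z\mapsto Z(s;t,z)$ is a measure preserving homeomorphism of $\RR^2$.

An \emph{arc} is the restriction of a characteristic to a compact time interval during which it stays in $\overline Q$.
For $t\geq0$ and $z\in Q$ let
\[
\tau=\tau(t,z)=\inf\{s\in[0,t]:\ Z([s,t];t,z)\subset Q\}.
\]
The sets $\{z:\tau(t,z)<s\}$ are open, so $\tau(t,\cdot)$ is Borel.
We call the restriction of $Z(\cdot;t,z)$ to $[\tau,t]$ the \emph{arc ending at $(t,z)$}.
For $g\in L^1(Q)$ set
\[
S_\phi(t)g(z)=\begin{cases} g(Z(0;t,z))&\text{if } Z([0,t];t,z)\subset Q,\\ 0&\text{otherwise.}\end{cases}
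\]
As the flow preserves the measure,
\begin{equation}\label{eq:contraction}
\|S_\phi(t)g\|_1\leq\|g\|_1 .
\end{equation}
The Vlasov equation for the fluctuation is understood, as in \cite{Badsi}, in the mild form
\begin{equation}\label{eq:mild}
h(t,z)=S_\phi(t)h_0(z)+\int_\tau^t\partial_xU(s,X(s))\,\partial_vf^\infty(Z(s))\dd s .
\end{equation}

\begin{definition}\label{def:solution}
A \emph{global mild-strong solution} of \textbf{(LVP)} is a pair $(h,U)$ in $L^\infty_{\rm loc}(\RR^+;L^1(Q))\times L^\infty_{\rm loc}(\RR^+;W^{2,1}(0,1))$ that satisfies, almost everywhere, \eqref{eq:mild} with $\phi=\phi^\infty$ and the Poisson equation of \textbf{(LVP)} with its boundary conditions.
\end{definition}

\subsection{An elliptic estimate and an iteration}\label{sec:tools}

One maximum principle argument covers both the linear and the non linear Poisson equation.

\begin{lemma}\label{lem:elliptic}
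Let $U\in W^{2,1}(0,1)$ vanish at $0$ and $1$ and solve $-\lambda^2U''+g=\rho$, where $g,\rho\in L^1(0,1)$ and $gU\geq0$ a.e.
Then $\lambda^2\|U'\|_{L^\infty}\leq\|\rho\|_{L^1}$.
\end{lemma}

\begin{proof}
Let $x_0\in(0,1)$ with $U'(x_0)\neq0$.
Changing the sign of $(U,g,\rho)$ if necessary, we may assume $U(x_0)\geq0$.
Changing $x$ into $1-x$ if necessary, we may also assume $U'(x_0)>0$.
Since $U(1)=0$, the continuous function $U'$ has a first zero $x_1>x_0$.
On $(x_0,x_1)$ we have $U>0$, hence $g\geq0$.
Thus $\lambda^2U'(x_0)=\int_{x_0}^{x_1}(\rho-g)\dd x\leq\|\rho\|_{L^1}$.
\end{proof}

Since $n_e'>0$, the lemma applies to $g=n_e'(\phi^\infty)U$ and to $g=n_e(\phi^\infty+U)-n_e(\phi^\infty)$.
In both problems we thus have
\begin{equation}\label{eq:field}
y(t):=\|\partial_xU(t)\|_{L^\infty(0,1)}\leq\lambda^{-2}\|h(t)\|_1 .
\end{equation}

\begin{lemma}\label{lem:iteration}
Let $u:\RR^+\to\RR^+$ be bounded, $T>0$ and $0<q<1$.
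If $u(t)\leq q\sup_{s\geq t-T}u(s)$ for all large $t$, then $u(t)\leq Cq^{t/T}$ on $\RR^+$ for some $C\geq0$.
\end{lemma}

\begin{proof}
The non increasing function $N(t)=\sup_{s\geq t}u(s)$ satisfies $N(t)\leq qN(t-T)$ for $t\geq t_0$, for some $t_0\geq T$.
By induction, $N(t)\leq q^{(t-t_0)/T}N(0)$ for all $t\geq0$.
\end{proof}

\subsection{Wellposedness for \textbf{(LVP)}}

The stationary flow is autonomous, so $S(t)=S_{\phi^\infty}(t)$ is a semigroup of contractions of $L^1(Q)$.
If $g\in\CC_c(Q)$, then $S(t)g=g(Z(0;t,\cdot))$ for small $t$, and this tends to $g$ in $L^1(Q)$ as $t\to0$.
By density, $S$ is strongly continuous.

For $g\in L^1(Q)$ we have $\int g\dd v\in L^1(0,1)\subset H^{-1}(0,1)$.
The Lax--Milgram theorem gives a unique solution $U_g\in H^1_0(0,1)$ of the linear Poisson equation with this source, and the equation shows that $g\mapsto U_g$ is bounded from $L^1(Q)$ to $W^{2,1}(0,1)$.
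Hence $Bg=\partial_xU_g\,\partial_vf^\infty$ defines a bounded operator on $L^1(Q)$.
By Fubini's theorem, Definition \ref{def:solution} amounts to $U(t)=U_{h(t)}$ and
\[
h=S(\cdot)h_0+\mathcal Kh,\qquad \mathcal Kh(t)=\int_0^tS(t-s)Bh(s)\dd s .
\]
We solve this by the classical perturbation series \cite{Phillips}.
For every $T>0$, the operator $\mathcal K$ satisfies $\|\mathcal K^n\|\leq(\|B\|T)^n/n!$ on $L^\infty(0,T;L^1(Q))$ and preserves the closed subspace $\CC([0,T];L^1(Q))$.
So $h=\sum_{n\geq0}\mathcal K^n(S(\cdot)h_0)$ is the only solution, and $h$ and $U$ are continuous in time. \qed

\subsection{Stability for \textbf{(LVP)}}

The energy $\En$ is constant along a stationary arc, and if it is positive then $V$ keeps its sign, because $V^2\geq2\En$.
For each $c\geq0$, an arc contained in $Q$ therefore lies either entirely inside $D_c^+$ or entirely outside it.
By \eqref{eq:dvf}, formula \eqref{eq:mild} then takes the form in which it is written in \cite{Badsi}:
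\begin{equation}\label{eq:linear}
h(t,z)=S(t)h_0(z)+\one_{D_r^+}(z)\,F'(\En(z))\,W,\qquad W=\int_\tau^t\partial_xU(s,X(s))\,\dot X(s)\dd s .
\end{equation}

\emph{Proof of a) and b).}
Property b) follows at once from \eqref{eq:linear} and the invariance of $D_r^+$.
Outside $D^+$ we have $h(t)=S(t)h_0$, so the change of variable $z\mapsto Z(0;t,z)$ gives the identity in a) with
\[
\mathcal O_t=\{z\in Q\setminus D^+:\ Z([0,t];0,z)\subset Q\}.
\]
These sets are relatively open in $Q\setminus D^+$ and non increasing in $t$.
If a characteristic stays in $Q$ during $[0,t]$, then $\ddot X\geq E_0$ there by \eqref{eq:E0}, whence
\[
E_0t^2/4\leq X(0)-2X(t/2)+X(t)<2 .
\]
For $t\geq\sqrt{8/E_0}$ we conclude that $\mathcal O_t=\emptyset$, and also that $S(t)=0$.

\emph{Proof of c).}
Let $v_r(x)=\sqrt{r^2-2\phi^\infty(x)}$, so that $D_r^+=\{z\in Q:v>v_r(x)\}$. Then
\begin{equation}\label{eq:transit}
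\int_0^1\frac{\mathrm{d}x}{v_r(x)}\leq T_r .
\end{equation}
For $r>0$ this holds because $v_r\geq r$.
For $r=0$, \eqref{eq:E0} gives $v_0(x)\geq\sqrt{2E_0x}$ and $E_0\leq|\phi_b|$, so the integral is at most $\sqrt{2/E_0}\leq T_0$.

If $z\in D_r^+$, the arc ending at $(t,z)$ satisfies $\dot X>v_r(X)$.
Hence $t-\tau\leq T_r$ by \eqref{eq:transit}.
As $X$ increases within $[0,1]$, we get $|W|\leq\eta$, where $\eta$ is the maximum of $y$ on $[(t-T_r)_+,t]$.
Moreover $\int_{v_r(x)}^\infty|F'(\En)|\dd v\leq m/v_r(x)$, since $\mathrm{d}\En=v\dd v$.
Integrating \eqref{eq:linear} and using \eqref{eq:transit} and \eqref{eq:field}, we obtain
\[
\|h(t)-S(t)h_0\|_1\leq mT_r\,\eta\leq q\max_{(t-T_r)_+\leq s\leq t}\|h(s)\|_1,\qquad q=\frac{mT_r}{\lambda^2}<1 .
\]
Taking the maximum over a bounded time interval $[0,T]$ gives $\|h(t)\|_1\leq\|h_0\|_1/(1-q)$ for all $t$.
Since $S(t)=0$ for large $t$, Lemma \ref{lem:iteration} yields $\|h(t)\|_1\leq Cq^{t/T_r}=Ce^{-\kappa t}$.
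Together with \eqref{eq:field}, this is \eqref{eq:decay}. \qed

\section{Non linear stability}\label{sec:nonlinear}

The fluctuation $h=f-f^\infty$, $U=\phi-\phi^\infty$ of a solution of \textbf{(VP)} solves
\begin{equation}\tag{\textbf{PVP}}
\begin{cases}
\partial_th+v\partial_xh-\partial_x(\phi^\infty+U)\,\partial_vh=\partial_xU\,\partial_vf^\infty,\\
-\lambda^2\partial_{xx}U+n_e(\phi^\infty+U)-n_e(\phi^\infty)=\int_\RR h\dd v,
\end{cases}
\end{equation}
with the same initial and boundary conditions as \textbf{(LVP)}.
Following \cite{Badsi}, a \emph{global mild-strong solution} is a pair
$(h,U)\in\CC(\RR^+;L^1(Q))\times\CC(\RR^+;W^{2,\infty}(0,1))$
such that, for every $t\geq0$, formula \eqref{eq:mild} holds a.e.\ in $Q$ with $\phi=\phi^\infty+U$, and $U(t)$ solves the Poisson equation of \textbf{(PVP)} with its boundary conditions.

\begin{theorem}[Non linear stability]\label{thm:nonlinear}
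Let $0<c<r$ and $\supp\mu\subset(r,+\infty)$, and let $h_0\in L^1(Q)$ vanish a.e.\ outside $D_r^+$. Assume that
\begin{equation}\label{eq:small}
m<\lambda^2c,\qquad \|h_0\|_1<\frac{r^2-c^2}{2}\Big(\lambda^2-\frac mc\Big).
\end{equation}
Then every global mild-strong solution of \textbf{\textup{(PVP)}} with initial datum $h_0$ has the following properties.
\begin{itemize}
\item[a)] For all $t\geq0$, the support of $h(t)$, as a closed subset of $Q$, is contained in $D_c^+$.
\item[b)] The estimate \eqref{eq:decay} holds for some $C\geq0$, with $\kappa=r\log(\lambda^2r/m)$ as in \eqref{eq:kappa}.
\end{itemize}
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item The case $c=r/2$ contains \cite[Theorem 4.1]{Badsi}.
Indeed \eqref{eq:small} then holds as soon as $m<\varepsilon_\infty$ and $\|h_0\|_1<\varepsilon_0$, for any $\varepsilon_\infty<\lambda^2r/4$ and for $\varepsilon_0=3\lambda^2r^2/16$.
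The rate exceeds the required value $\kappa^\star_{NL}=\kappa-r\log4>0$, and the assertions of that theorem about $\partial_vf^\infty$ are in \eqref{eq:dvf}.
\item In \cite{Badsi}, $r$ must exceed a threshold $r^\star(\phi_b)$, and $h_0$ must satisfy $L^\infty$ and moment bounds.
Neither is needed here.
As in \cite{Badsi}, the theorem concerns any global solution and does not assert that one exists.
\item The delayed Gr\"onwall lemma of \cite{Badsi} is applied with the delay $2/r$, so that, as we read it, it guarantees only the rate $\kappa^\star_{NL}/2$.
Step 4 below is what reaches the stated rate.
\end{itemize}
\end{remark}

We now fix a global mild-strong solution.
Characteristics and arcs refer to $\phi=\phi^\infty+U$, and $y$ is the continuous function defined in \eqref{eq:field}.

\subsection{The work along the characteristics}

Along an arc, $\frac{\mathrm d}{\mathrm ds}\En(Z)=-\partial_xU(s,X)\,\dot X$.
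If $V>0$ and $y\leq\eta$ between the times $s$ and $s'$, it follows that
\begin{equation}\label{eq:work}
|\En(Z(s))-\En(Z(s'))|\leq\eta\,|X(s)-X(s')|\leq\eta .
\end{equation}

\begin{lemma}[Fast ions stay fast]\label{lem:fast}
Let $0<w\leq b$, and let $Z:I\to\overline Q$ be an arc that meets $\overline{D_b^+}$.
If $2y\leq b^2-w^2$ on $I$, then the arc lies in $\overline{D_w^+}$.
In particular $V\geq w$ on $I$, and $I$ has length at most $1/w$.
\end{lemma}

\begin{proof}
Let $Z(s_0)\in\overline{D_b^+}$, and let $J$ be the connected component of $s_0$ in $\{s\in I:V(s)>0\}$.
On $J$, \eqref{eq:work} gives $V^2\geq2\En(Z)\geq b^2-(b^2-w^2)=w^2$.
So $V\geq w$ on the closure of $J$.
Thus $J$ is both open and closed in $I$, and $J=I$.
\end{proof}

\subsection{A pointwise estimate for \textbf{(PVP)}}

Since $f^\infty\in\CC^1(\overline Q)$ solves the stationary Vlasov equation, along an arc we have
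$\frac{\mathrm d}{\mathrm ds}f^\infty(Z)=-\partial_xU(s,X)\,\partial_vf^\infty(Z)$.
The integrand in \eqref{eq:mild} is thus an exact derivative, and for every $t\geq0$ and a.e.\ $z\in Q$,
\begin{equation}\label{eq:closed}
h(t,z)=S_\phi(t)h_0(z)+f^\infty(Z(\tau))-f^\infty(z).
\end{equation}
We say that the arc ending at $(t,z)$ is \emph{active} if one of its endpoints lies in $\overline{D_a^+}$.
If it is not active, the last two terms of \eqref{eq:closed} vanish.

\begin{lemma}[Energy shift]\label{lem:shift}
Let $t\geq0$ and $w>0$. If $V\geq w$ along every active arc ending at time $t$, then
\[
\|h(t)-S_\phi(t)h_0\|_1\leq\frac mw\,\eta,\qquad\text{where}\quad \eta=\max_{(t-1/w)_+\leq s\leq t}y(s).
\]
\end{lemma}

\begin{proof}
An active arc ending at $(t,x,v)$ has $v\geq w$ and $t-\tau\leq1/w$.
At both of its endpoints $f^\infty=F(\En)$, and by \eqref{eq:work} the two energies differ by at most $\eta x$.
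Therefore, for a.e.\ $z\in Q$,
\[
|h(t,z)-S_\phi(t)h_0(z)|\leq\one_{v\geq w}\int_{-\eta x}^{\eta x}|F'(\En(z)+\sigma)|\dd\sigma .
\]
For fixed $x$ and $\sigma$,
\[
\int_w^\infty|F'(\En+\sigma)|\dd v\leq\frac1w\int_0^\infty|F'(\En+\sigma)|\,v\dd v\leq\frac mw .
\]
Integrating in $\sigma$ and then in $x$ gives the bound $\frac mw\int_0^12\eta x\dd x=\frac mw\eta$.
\end{proof}

\subsection{The global exponential decay}

\begin{proof}[Proof of Theorem \ref{thm:nonlinear}]
We may assume that $h_0$ vanishes everywhere outside $D_r^+$.
Every active arc meets $\overline{D_r^+}$, because $a>r$.
By \eqref{eq:small},
\[
\eta_0:=\frac{\|h_0\|_1}{\lambda^2-m/c}\ <\ \eta_1:=\frac{r^2-c^2}{2}.
\]

\emph{Step 1: Uniform bound.}
The function $M(t)=\max_{[0,t]}y$ is continuous, and $M(0)\leq\eta_0$ by \eqref{eq:field}.
Suppose that $M(t)\leq\eta_1$.
By Lemma \ref{lem:fast} with $(b,w)=(r,c)$, we have $V\geq c$ along all active arcs ending at times $s\leq t$.
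Then \eqref{eq:field}, \eqref{eq:contraction} and Lemma \ref{lem:shift} give
\[
\lambda^2y(s)\leq\|h(s)\|_1\leq\|h_0\|_1+\frac mcM(t)\qquad\text{for }0\leq s\leq t ,
\]
so that $M(t)\leq\eta_0$.
Thus $M$ takes no value in $(\eta_0,\eta_1]$.
By the intermediate value theorem, $y\leq\eta_0$ on $\RR^+$, and the last display shows that $\|h(t)\|_1\leq\lambda^2\eta_0$ for all $t$.

\emph{Step 2: Support.}
By \eqref{eq:closed}, for a.e.\ $z$ with $h(t,z)\neq0$, the arc ending at $(t,z)$ meets $\overline{D_r^+}$.
Lemma \ref{lem:fast} then gives $z\in\overline{D_w^+}$ with $w=\sqrt{r^2-2\eta_0}>c$.
Since $Q\cap\overline{D_w^+}\subset D_c^+$, this proves a).

\emph{Step 3: Decay.}
By Step 1 and Lemma \ref{lem:fast}, every arc that meets $\overline{D_r^+}$ has $V\geq c$ and lasts at most $1/c$.
In particular $S_\phi(t)h_0=0$ for $t>1/c$.
Lemma \ref{lem:shift} and \eqref{eq:field} now show that, with $w=c$,
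\begin{equation}\label{eq:step}
\|h(t)\|_1\leq\frac{m}{\lambda^2w}\,\sup_{s\geq t-1/w}\|h(s)\|_1\qquad\text{for all large }t .
\end{equation}
As $m<\lambda^2c$, Lemma \ref{lem:iteration} shows that $\|h(t)\|_1$, and hence $y(t)$, tends to $0$ exponentially.

\emph{Step 4: Rate.}
Since $a>r$, for large $t$ we have $2y\leq a^2-r^2$ on $[t-1/c,t]$.
By Step 3, this interval contains the time span of every active arc ending at time $t$.
Lemma \ref{lem:fast} with $(b,w)=(a,r)$ shows that $V\geq r$ along these arcs.
So \eqref{eq:step} also holds with $w=r$, and Lemma \ref{lem:iteration} gives
\[
\|h(t)\|_1\leq C\Big(\frac m{\lambda^2r}\Big)^{rt}=Ce^{-\kappa t}\qquad\text{for all } t\geq0 .
\]
Together with \eqref{eq:field}, this proves b).
\end{proof}

\end{document}
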